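\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}

\title[Stable singularities of Prym theta divisors]{Irreducibility of the stable singular locus of the Prym theta divisor}
\author{Claude}
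\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the locus $V^3$ of stable singularities of the Prym theta divisor for an arbitrary \'etale double covering of a curve of large genus $g$. We prove that $V^3$ is irreducible and normal of dimension $g-7$, unless the curve has a $g^1_4$ or the covering comes from a $(\mathbb Z/2)^2$-covering of a curve of bounded genus. We give coverings of the second kind, for every $g\ge 13$, where the conclusion fails. We also show that each Prym--Brill--Noether locus $V^r$ is irreducible and normal as soon as the gonality is large with respect to $r$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the singular locus of the theta divisor of a Prym variety which is not assumed to be general. Let $\pi:X\to C$ be a connected \'etale double covering of a smooth complex projective curve of genus $g$. Denote by $\sigma$ its involution and by $\eta$ the associated line bundle of order two. The variety $P=\Nm^{-1}(K_C)\subset\Pic(X)$ has two components $P^\pm$ of dimension $g-1$, distinguished by the parity of $h^0$. It contains the Prym--Brill--Noether loci
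$$V^r=\{L\in P:\ h^0(L)\geq r+1,\ h^0(L)\equiv r+1 \bmod 2\}.$$
The theta divisor is $\Xi=V^1\subset P^+$, and the points of $V^3$ are called its \emph{stable singularities}. The local structure of these loci is controlled by the Prym--Petri map
$$\mu_L:\textstyle\bigwedge^2H^0(L)\to H^0(K_C\otimes\eta),\qquad s\wedge t\mapsto s\,\sigma^*t-t\,\sigma^*s .$$

A basic problem is to decide for which coverings $V^3$ is reduced and irreducible of the expected dimension $g-7$. The structure of this locus matters in the approach to the Prym--Torelli problem through $\Sing\Xi$ (see \cite{SV2}). The analogous problem for Jacobians was solved by Teixidor \cite{T}, and the one for $V^2$ by H\"oring \cite{H}.

For a general covering the answer is positive, by results of Welters \cite{W} and Debarre \cite{D90,D00}. Dimension bounds for $V^r$ are known for coverings that are general among those of given gonality (see \cite{LU}, and \cite{J} for recent work on general coverings). Much less is known for individual coverings. Mumford \cite{M} classified those with $\dim\Sing\Xi\geq g-5$. Tetragonal curves, which behave differently, were studied in \cite{D88}. Smith and Varley \cite{SV1} proved that double points of $\Xi$ are dense in $V^3$ if $C$ is not tetragonal and $g\geq 11$.

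Here we solve the problem for non-tetragonal curves of large genus, outside one explicit class of coverings. We say that $\pi$ is \emph{biquadratic over} a curve $\Gamma$ if there is a double covering $C\to\Gamma$ such that $X\to\Gamma$ is Galois with group $(\mathbb Z/2)^2$.

\begin{theorem}[Theorem \ref{main}]\label{intro1}
There is a constant $g_0$ with the following property. Assume that $g\geq g_0$, that $\gon(C)\geq5$, and that $\pi$ is not biquadratic over a curve of genus less than $g_0$. Then:
\begin{enumerate}
\item The scheme $V^3$ is irreducible, normal and Cohen--Macaulay of dimension $g-7$.
\item Outside a closed set of dimension at most $g-9$, every singular point of $\Xi$ is stable and its tangent cone is a quadric of rank $6$.
\end{enumerate}
\end{theorem}

A hypothesis on biquadratic coverings is really needed.

\begin{theorem}[Theorem \ref{example}]\label{intro2}
For every $g\geq13$ there are coverings with $\gon(C)\geq5$, biquadratic over a curve of genus $3$, such that $V^3$ contains two distinct irreducible subvarieties of dimension $g-7$.
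\end{theorem}

When the gonality is large there are no exceptions, and all the loci $V^r$ can be treated.

\begin{theorem}[Theorem \ref{gonality}, Corollary \ref{allr}]\label{intro3}
For every $c$ there is a constant $\gamma(c)$ such that, if $\gon(C)\geq\gamma(c)$, then $\mu_L$ is injective outside a closed subset of $P$ of codimension greater than $c$. In particular $V^r$ is irreducible and normal for every covering of every curve whose gonality is large with respect to $r$.
\end{theorem}

The constants come from compactness arguments and we do not compute them. Thus Theorem \ref{intro1} leaves open the case of small genus. We also do not classify the biquadratic coverings for which its conclusion fails.

To prove these results we differentiate an element of $\ker\mu_L$ along a subvariety $Y\subset P$ of small codimension. Such a subvariety has many tangent vectors supported at few points of $C$, and derivatives in these directions can be computed from polar parts. Second order computations with deformations supported on a divisor appear in \cite{CM} for Prym theta divisors and in \cite{CFP} for the Torelli map. We also use the description of line bundles by their direct images, as in \cite{BNR}, and a dimension count from \cite{M}.

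The paper is organised as follows. Section 2 contains the facts we need on $V^r$ and on first order deformations. In Section 3 we deduce from one Prym--Petri relation a quadratic identity between sections with poles at general points. In Section 4 we show that this identity bounds the gonality, which proves Theorem \ref{intro3}. In Section 5 we construct a quotient of $X$ of bounded genus which accounts for all the relations. In Sections 6 and 7 we treat relations of rank $2$ and $4$, and we prove Theorem \ref{intro1}. Section 8 gives the examples of Theorem \ref{intro2}.

\section{Preliminaries on Prym varieties and deformations}

For $L\in P$ we have $L\otimes\sigma^*L\cong K_X$. We denote $\sigma^*$ by a bar, and for rational sections $s,t$ of $L$ we set
$$\{s,t\}=s\bar t-t\bar s .$$
This bracket identifies the determinant of $E=\pi_*L$ with $K_C\otimes\eta$. Moreover $E\cong E^\vee\otimes K_C$.

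We give $V^r$ its usual Pfaffian scheme structure. The following facts hold for every covering.
\begin{itemize}
\item Each component of $V^r$ has codimension at most $\binom{r+1}2$. If equality holds for all of them, $V^r$ is Cohen--Macaulay. At a point with $h^0(L)=r+1$ the tangent space is the annihilator of the image of $\mu_L$ (\cite{W,DP}).
\item If $g-1>\binom{r+1}2$, then $V^r$ is nonempty and connected (\cite{B}, \cite[Ex.~6.2]{D00}).
\item $\Sing\Xi$ is the union of $V^3$ and of the set where $h^0(L)=2$ and $\mu_L=0$. If $h^0(L)=4$ and $\mu_L$ is injective, the tangent cone to $\Xi$ is a quadric of rank $6$ (\cite{M}).
\item If $h^0(L)>0$ and $x\in X$ is general, then $h^0(L(\sigma x-x))=h^0(L)-1$ (\cite{M}).
\end{itemize}

\begin{definition}
An irreducible closed subvariety $Y\subset P$ is \emph{degenerate} if $\mu_L$ is not injective for general $L\in Y$.
\end{definition}

\begin{lemma}\label{criterion}
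Assume that $g-1>\binom{r+1}2$ and that the component of $P$ containing $V^r$ has no degenerate subvariety of codimension at most $\binom{r+1}2+1$. Then $V^r$ is irreducible, normal and Cohen--Macaulay of codimension $\binom{r+1}2$.
\end{lemma}

\begin{proof}
Where $h^0(L)=k$ and $\mu_L$ is injective, $V^{k-1}$ is smooth of codimension $\binom k2$. Hence $V^r$ is smooth of the expected codimension outside a set of codimension at least $\binom{r+1}2+2$ in $P$. So it is Cohen--Macaulay and regular in codimension one, hence normal. Being connected, it is irreducible.
\end{proof}

From now on $Y\subset P$ is an irreducible subvariety of codimension $c$.

\begin{lemma}\label{sections}
For general $L\in Y$ we have $h^0(L)\leq c+1$.
\end{lemma}

\begin{proof}
The differences of the classes $\sigma x-x$ generate the Prym variety. So, if $c>0$, the bundles $L(\sigma x-x)$, with $L\in Y$ and $x\in X$, fill a variety of codimension $c-1$. On it the generic value of $h^0$ has dropped by one, if it was positive. After $c$ steps we reach a component of $P$, where the generic value is at most $1$.
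\end{proof}

We now describe tangent vectors to $Y$. Let $D$ be a reduced divisor on $C$. An element $w\in H^0(\eta(D)|_D)$ is an anti-invariant principal part with simple poles on $\pi^{-1}(D)$. It has a class $[w]\in H^1(\eta)=T_LP$. The corresponding deformation $L_w$ over $\bC[\epsilon]$ is the sheaf of pairs of rational sections $s+\epsilon s'$ such that $s$ and $s'-ws$ are regular. Since $w+\bar w=0$, the bracket on $L_w$ is the $\epsilon$-linear extension of the bracket on $L$.

For an effective divisor $B$ on $C$ set
$$A_B=H^0(E(B)),\qquad R_B=\ker\big(\textstyle\bigwedge^2A_B\to H^0(K_C\otimes\eta(2B))\big).$$
Near a general point of $Y$ these spaces form vector bundles, compatible with base change.

\begin{lemma}\label{derivative}
Let $L\in Y$ be general and let $w$ vary among the principal parts on $D$ with $[w]\in T_LY$. A local section $s$ of the bundle $A_B$ has derivatives $\partial_ws\in A_{B+D}$ at $L$, linear in $w$, such that:
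\begin{enumerate}
\item $\partial_ws-ws$ is locally a section of $E(B)$;
\item extended by the Leibniz rule, $\partial_w$ maps local sections of $R_B$ to $R_{B+D}$;
\item if $w$ is the principal part of an anti-invariant rational function $f$, then $\partial_w$ is multiplication by $f$ plus a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull back a Poincar\'e bundle to the first order neighbourhood of $0$ in the space of such $w$. Identify it with the universal $L_w$. Then $s$ restricts to $s+\epsilon\,\partial_ws$, which gives (1) and (2). In case (3) the deformation is trivial, and the isomorphisms $L[\epsilon]\to L_w$ lifting the identity are $1+\epsilon(f+\text{constant})$.
\end{proof}

Fix a divisor $D_0$ of $c$ general points of $C$. For general $L\in Y$, the principal parts on $D_0$ map isomorphically to $T_LP/T_LY$. So for $y\in C\setminus D_0$ there is a principal part $w_y$ on $D_0+y$, unique up to a scalar, which has a pole at $y$ and is tangent to $Y$.

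\section{Some second order computations}

If $D$ is an effective divisor on $X$ with $H^1(L(D))=0$, we denote by $a_x$ any section of $L(D+x)$ which is not a section of $L(D)$.

\begin{proposition}\label{identity}
Let $Y$ be degenerate of codimension $c$. There are $L\in Y$ and an effective divisor $D$ on $X$ such that $H^1(L(D))=0$, the dimension of $A=H^0(L(D))$ is bounded in terms of $c$, and
\begin{equation}\label{star}
\{a_x,a_y\}\in\{A,a_x\}+\{A,a_y\}+\{A,A\}\qquad\text{for general }x,y\in X.
\end{equation}
\end{proposition}

\begin{proof}
Let $B$ be the sum of $2D_0$ and $c+1$ general points. By Lemma \ref{sections}, $h^1(E(B))=h^0(E(-B))=0$ for general $L\in Y$. For general $p,q\in C$, taking polar parts at $p$ and $q$ in local coordinates defines a map
$$\lambda:\textstyle\bigwedge^2A_{B+p+q}\to E_p\otimes E_q .$$
Set $I_B=\lambda(R_{B+p+q})$. We will show that $I_B=E_p\otimes E_q$ after a bounded enlargement of $B$.

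First, $I_B\neq0$. Take a local section $\kappa$ of $R_0=\ker\mu_L$ which is nonzero at $L$. Extend $\kappa'=\partial_{w_p}\kappa$ to a local section of $R_{D_0+p}$, and set $\kappa''=\partial_{w_q}\kappa'\in R_{B+p+q}$. By Lemma \ref{derivative}(1), contracting $\kappa''$ with the polar part at $q$ gives $w_q$ times the contraction of $\kappa'$ with the value at $q$. The same relation holds between $\kappa'$ and $\kappa$ at $p$. Hence
$$\lambda(\kappa'')=\pm(w_p\otimes w_q)\,\kappa(p,q),$$
where $\kappa(p,q)\in E_p\otimes E_q$ is the value of $\kappa$. The residues of $w_p$ and $w_q$ act invertibly, so this is nonzero for general $p,q$.

If $I_{B+D_0+y}$ is larger than $I_B$ for general $(L,p,q,y)$, fix a general $y$ and replace $B$ by $B+D_0+y$. After at most three such steps we have $I_{B+D_0+y}=I_B$ for general $(L,p,q,y)$.

Choose general points $y_1,\dots,y_N\in C$. For $N$ large there is an anti-invariant function $f$ with poles bounded by $D_0+\sum y_i$ and with any prescribed values over $p$ and $q$. Its principal part has class zero, so it is a linear combination of the $w_{y_i}$. Let $\rho$ be a local section of $R_{B+p+q}$. Each $\lambda(\partial_{w_{y_i}}\rho)$ lies in $I_{B+D_0+y_i}=I_B$. Linearity and Lemma \ref{derivative}(3) then give
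$$\big(f(p)\otimes1+1\otimes f(q)\big)\lambda(\rho)\in I_B .$$
Here $f(p)$ acts on $E_p=L_x\oplus L_{\sigma x}$ as an arbitrary diagonal matrix of trace zero, and independently so does $f(q)$ on $E_q$. Therefore $I_B$ is a nonzero sum of lines $L_x\otimes L_y$, with $x$ over $p$ and $y$ over $q$. Since $Y\times X\times X$ is irreducible, all four lines occur.

Fix a general $L$ and set $m_0=\dim A_B$. We have shown that for general $x,y\in X$
$$\{a_x,a_y\}\in\{A_B,A_{B+\pi x+\pi y}\}+\bC\{a_x,a_{\sigma x}\}+\bC\{a_y,a_{\sigma y}\}.$$
So for general $x_1,\dots,x_n$ the $\binom n2$ brackets $\{a_{x_i},a_{x_j}\}$ span a space of dimension at most $m_0^2+(2m_0+1)n$. For some $n$ bounded in terms of $c$, one of them is a combination of the others. By symmetry and irreducibility of $X^n$, this holds for $\{a_{x_{n-1}},a_{x_n}\}$. Take $D=\pi^*B+x_1+\dots+x_{n-2}$.
\end{proof}

\section{Curves of large gonality}

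We first study \eqref{star} over a field of arbitrary transcendence degree. On pairs of elements of a field, $\{\ ,\ \}$ denotes the determinant.

\begin{lemma}\label{pencil}
Let $k$ be algebraically closed of characteristic zero, $\bK$ a finitely generated extension of $k$, and $A\subset\bK^2$ a finite dimensional $k$-subspace. Let $T$ be a smooth irreducible projective $k$-variety, and let $a\in\bK(T)^2$ satisfy
\begin{equation}\label{generic}
\{a(t),a(t')\}=\{\alpha,a(t')\}+\{a(t),\beta\}+\gamma
\end{equation}
with $\alpha,\beta\in A\otimes k(T\times T)$ and $\gamma\in\bK\otimes k(T\times T)$. Then there are $z\in\bK$, a nonzero $\ell\in\bK^2$ and a finite dimensional $k(z)$-subspace of $\bK$ which contains $\{a(t),\ell\}$ for general $t\in T(k)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $\bK$. Let $D_1,\dots,D_e$ be the prime polar divisors of $a$ on $T_\Omega$ which are not defined over $k$. They are permuted by $\mathrm{Gal}(\Omega/\bK)$. Let $\Omega_i\neq k$ be the algebraic closure of the field of definition of $D_i$.

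A function in $\bK(T)$ whose poles are defined over $k$ belongs to $\bK\otimes_kH^0(\cO_T(Z))$ for some divisor $Z$. Its values at general $k$-points then span a finite dimensional $k$-space. So we may assume $e>0$.

\emph{Case 1: all the $\Omega_i$ are equal to one field $\Omega_0$ of transcendence degree one.} This field is Galois stable. Hence $\mathbb F=\Omega_0\cap\bK$ is a finite extension of some $k(z)$, with algebraic closure $\Omega_0$. The fields $\bK$ and $\Omega_0$ are linearly disjoint over $\mathbb F$.

The functions $\alpha,\beta,\gamma$ are regular along $T\times D_1$. If $r$ is the leading coefficient of $a$ along $D_1$, then \eqref{generic} gives $\{a(t)-\alpha(t,t'),r(t')\}=0$ on $T\times D_1$. Specialise $t'$ to a general $\Omega_0$-point of $D_1$. We obtain a nonzero $\ell\in\Omega^2$ such that the $\{a(t),\ell\}$, for general $t\in T(k)$, span a finite dimensional $\Omega_0$-space. The vectors with this property form a Galois stable $\Omega$-subspace, so we can take $\ell\in\bK^2$. We conclude by linear disjointness.

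\emph{Case 2: the remaining case.} Call a pair $(i,j)$, possibly with $i=j$, \emph{free} unless $\Omega_i=\Omega_j$ and this field has transcendence degree one. Every index belongs to a free pair, and any two indices are joined by a chain of free pairs.

We claim that for a free pair $D_i\times D_j$ lies in no divisor defined over $k$. Suppose that it does. The generic point $t'$ of $D_j$ is generic in $T$ over $k$, so $D_i$ is a component of a divisor defined over $k(t')$. Thus $\Omega_i$ is algebraic over $k(t')$, and
$$\dim T-\operatorname{trdeg}_k\Omega_i=\operatorname{trdeg}_{\Omega_i}\Omega_i(t')\geq\operatorname{trdeg}_\Omega\Omega(t')=\dim T-1 .$$
Equality must hold. So $\Omega_i$ has transcendence degree one and $D_j$ is defined over $\Omega_i$, and the pair is not free.

Let $(i,j)$ be free, and let $\cO$ be the local ring at the generic point of $D_i\times D_j$. Let $u(t)$ and $u'(t')$ be local equations of $D_i$ and $D_j$. By the claim, the right hand side of \eqref{generic} lies in $\cO[1/u]+\cO[1/u']$. The natural map
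$$\big(\Omega(T)/\cO_{T,D_i}\big)\otimes_\Omega\big(\Omega(T)/\cO_{T,D_j}\big)\longrightarrow\cO[1/uu']\big/\big(\cO[1/u]+\cO[1/u']\big)$$
is injective. Indeed the source is filtered by copies of the domain $\Omega(D_i)\otimes_\Omega\Omega(D_j)$, and the target is its localisation at the generic point. So the principal parts $(\phi_i,\psi_i)$ and $(\phi_j,\psi_j)$ of $a$ along $D_i$ and $D_j$ satisfy $\phi_i\otimes\psi_j=\psi_i\otimes\phi_j$. It follows that both are multiples of one vector $\ell\in\Omega^2$.

The line $\Omega\ell$ is therefore the same for all indices. It is Galois stable, so we can take $\ell\in\bK^2$. All the poles of $\{a,\ell\}$ are then defined over $k$, and we are done.
\end{proof}

We need two properties of the sections $a_x$. Let $A=H^0(L(D))$ have dimension $m$, with $H^1(L(D))=0$. Identify rational sections of $E$ with $\bC(C)^2$, so that the bracket becomes the determinant.

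\begin{lemma}\label{poles}
\begin{enumerate}
\item If $x_0,\dots,x_{m+1}\in X$ are general and $\beta_i\in A$ are arbitrary, the vectors $a_{x_i}-\beta_i$ span $\bC(C)^2$.
\item Let $z\in\bC(C)$, let $\ell\in\bC(C)^2$ be nonzero, and let $G\subset\bC(C)$ be a $\bC(z)$-subspace of dimension less than $\gon(C)$. Then $\{a_x,\ell\}\notin G$ for all but finitely many $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Set $s=a_{x_0}-\beta_0\neq0$. If $\{s,a_{x_i}-\beta_i\}=0$ with $i\geq1$, the polar part at $x_i$ gives $s(\sigma x_i)=0$. But no nonzero element of $A+\bC a_{x_0}$ vanishes at $m+1$ general points.

(2) For general $x$, the function $\{a_x,\ell\}$ has a simple pole at $\pi x$, and its other poles lie in a fixed finite set. This settles the case of constant $z$. Otherwise $G\neq\bC(C)$, so there is $u\neq0$ with $\Tr_{\bC(C)/\bC(z)}(uG)=0$. For general $x$ the trace of $u\{a_x,\ell\}$ has a pole at $z(\pi x)$.
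\end{proof}

\begin{theorem}\label{gonality}
If $P$ has a degenerate subvariety of codimension at most $c$, then $\gon(C)$ is bounded in terms of $c$.
\end{theorem}

\begin{proof}
Suppose that $X_\nu\to C_\nu$ is a sequence of such coverings with $\gon(C_\nu)\to\infty$. Apply Proposition \ref{identity} to each of them. We may assume that the spaces $A_\nu$ have the same dimension $m$, and we choose bases of them. Fix a nonprincipal ultrafilter. Let $\mathbf C\subset\mathbf K$ be the ultraproducts of the fields $\bC\subset\bC(C_\nu)$. The bases give vectors $\alpha_1,\dots,\alpha_m\in\mathbf K^2$.

We choose inductively sequences of points $x_j=(x_{j,\nu})_\nu$, for $j\geq0$, and countable algebraically closed fields $k_0\subset k_1\subset\dots\subset\mathbf C$. Write $a_j\in\mathbf K^2$ for the class of $(a_{x_{j,\nu}})_\nu$. Let $\bK_j$ be the field generated over $k_j$ by the coordinates of the $\alpha_i$ and of $a_0,\dots,a_j$. We require that:
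\begin{enumerate}
\item[(a)] the points $x_{0,\nu},\dots,x_{m+1,\nu}$ satisfy Lemma \ref{poles}(1);
\item[(b)] for $i<j$ the pair $(a_i,a_j)$ satisfies \eqref{star}, with coefficients in $k_j$;
\item[(c)] for $z\in\bK_{j-1}$ and nonzero $\ell\in\bK_{j-1}^2$, the element $\{a_j,\ell\}$ is not in the $\mathbf C(z)$-span of any finite subset of $\bK_{j-1}$.
\end{enumerate}
There are countably many conditions in (c). By Lemma \ref{poles}(2), each of them is ensured by excluding finitely many points of $X_\nu$, for almost all $\nu$. So it is enough to take each $x_{j,\nu}$ very general, and then to adjoin the coefficients in (b) to $k_{j-1}$.

Set $k=\bigcup k_j$ and $\bK=\bigcup\bK_j$. Let $A$ be the $k$-span of the $\alpha_i$, and $A'=A+\langle a_0,\dots,a_{m+1}\rangle_k$. For $i\leq m+1<j$, condition (b) gives $\beta_{ij}\in A$ with $\{a_i-\beta_{ij},a_j\}\in\{A',A'\}$. By (a) and Cramer's rule,
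$$a_j=u_j/v_j,\qquad u_j\in\{A',A'\}\cdot A',\quad v_j\in\{A',A'\}.$$
Hence $\bK$ is finitely generated over $k$, and the points $t_j=(u_j,v_j)$ lie in a fixed affine space over $k$.

Choose a closed subset which is minimal among those containing $t_j$ for infinitely many $j$, and keep only these indices. This subset is irreducible, and each of its proper closed subsets contains $t_j$ for only finitely many $j$. Let $T$ be a smooth projective model of it, and set $a=u/v\in\bK(T)^2$. The pairs $(t_i,t_j)$ with $i<j$ are dense in $T\times T$. After clearing denominators, \eqref{star} expresses the solvability of a linear system whose entries are regular functions of the pair. It is solvable on a dense set, hence over $k(T\times T)$.

So \eqref{generic} holds, and Lemma \ref{pencil} contradicts (c) for large $j$.
\end{proof}

Together with Lemma \ref{criterion}, this gives the following.

\begin{corollary}\label{allr}
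If $\gon(C)$ is large with respect to $r$, then $V^r$ is irreducible, normal and Cohen--Macaulay of dimension $g-1-\binom{r+1}2$.
\end{corollary}

\section{Curves of bounded gonality}

Let $\varphi:X\to\Delta$ be a finite map to a smooth curve such that $\sigma$ descends to an automorphism of $\Delta$, possibly the identity. For $L\in P$ set $F=\varphi_*L$. By duality $\bar F=\sigma^*F\cong F^\vee\otimes K_\Delta$. The space $H^0(F\otimes\bar F)$ has the involution $s\otimes\bar t\mapsto t\otimes\bar s$, whose eigenspaces we denote by superscripts $\pm$. The multiplication map to $H^0(K_X)$ is equivariant.

\begin{definition}
The map $\varphi$ is \emph{adapted} to $Y$ if the multiplication map $H^0(F\otimes\bar F)^-\to H^0(K_X)^-$ is injective for general $L\in Y$.
\end{definition}

\begin{proposition}\label{adapted}
Consider a sequence of coverings, each with a degenerate subvariety $Y$ of codimension at most $c$. Along a subsequence there are adapted maps $\varphi:X\to\Delta$ such that the genus of $\Delta$ is bounded.
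\end{proposition}

\begin{proof}
We omit the index of the sequence, and we take $L\in Y$ very general. By Theorem \ref{gonality} we may assume that there are maps $z:C\to\bP^1$ of a fixed degree $d_0$. The bundle $\cF=z_*E$ has the perfect symmetric pairing $\Tr(s\bar t)$, with values in $K_{\bP^1}$. By Lemma \ref{sections} and this duality, its splitting type is bounded.

Let $\fg=\mathfrak{so}(\cF)$, with its trace form. Multiplication by anti-invariant functions gives a Cartan subalgebra $\ft$ of its generic fibre. We identify subbundles of $\End\cF$ with their generic fibres. A sequence of subbundles is \emph{bounded} if they are spanned by sections of $(\End\cF)(b)$ for a fixed $b$. By Cramer's rule, orthogonal complements, brackets and commutants of bounded sequences are bounded.

Let $\fm_b$ be the span of the sections of $\fg(b)$ which lie in $\ft^\perp$. By a diagonal argument we may assume that for each $b$ its rank is eventually constant. Choose $b$ so that this constant is maximal, and set $\fm=\fm_b$. Then \emph{every bounded sequence of subbundles of $\ft^\perp$ is eventually contained in $\fm$.}

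We claim that $[\ft,\fm]\subset\fm$. The sections $\theta$ of $\fg(b)$ lying in $\ft^\perp$ form a vector bundle near $L$. So each of them extends to $\theta+\epsilon\theta'$ in the direction $w_y$, with $\theta'\in\ft^\perp$. Locally on $\bP^1$, the direct image of $L_{w_y}$ is $(1+\epsilon W)\cF[\epsilon]$, where $W$ is a section of $\ft$ with simple poles on $z(D_0+y)$. Hence $\theta'-[W,\theta]$ is a regular section of $\fg(b)$. It follows that $\theta'\in\fm_{b+c+1}$, which is eventually equal to $\fm$. Taking residues at $\zeta=z(y)$ we get $[J_y,\theta(\zeta)]\in\fm_\zeta$. Here $J_y$ acts by $\pm1$ on the two lines of $\cF_\zeta$ over $y$, and by zero on the others. As $y$ runs through a general fibre, the $J_y$ span $\ft_\zeta$. This proves the claim.

Set $\fs=\fm^\perp\supset\ft$. By the claim $[\fm,\fs]$ is orthogonal to $\ft$. It is bounded, so it is contained in $\fm$. This means that $\fs$ is a Lie subalgebra.

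Over the algebraic closure of $\bC(z)$, the weights $\varepsilon_x$ of $\ft$ on $\cF$ are indexed by the sheets $x$ of $X\to\bP^1$, with $\varepsilon_{\sigma x}=-\varepsilon_x$. The subalgebra $\fs$ corresponds to a closed set $\Phi$ of roots of type $D_{d_0}$, stable under monodromy. The sum of its elements is an invariant weight. It is zero, because the monodromy is transitive on the sheets. The roots of a closed set whose opposites are not in the set lie in an open half-space (see \cite[VI, \S1.7]{Bo}). Therefore $\Phi=-\Phi$. In particular the trace form is nondegenerate on $\fs$, that is, $\fs\cap\fm=0$.

Consider the equivalence relation on the sheets generated by the conditions $\varepsilon_x-\varepsilon_{x'}\in\Phi$. Closed subsystems of $D_{d_0}$ are sums of standard subsystems of types $A$ and $D$ on disjoint sets of coordinates. So $\Phi$ consists of all the roots $\varepsilon_x-\varepsilon_{x'}$ with $x$ and $x'$ equivalent. The relation is stable under monodromy and under $\sigma$. It defines a factorisation $X\xrightarrow{\varphi}\Delta\xrightarrow{\rho}\bP^1$, and $\sigma$ descends to $\Delta$.

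Thus $\fs$ consists of the $\bC(\Delta)$-linear elements of $\fg$, and its commutant in $\End\cF$ is $\rho_*\cO_\Delta$. This subbundle is bounded and has degree $1-g(\Delta)-\deg\rho$. Hence $g(\Delta)$ is bounded.

Finally, let $\tau\in H^0(F\otimes\bar F)^-\subset H^0(\End F\otimes K_\Delta)$ have image $\omega\in H^0(K_X)$. Then $\theta=\tau/dz$ is $\bC(\Delta)$-linear, and it is skew because $\tau$ is anti-invariant. So $\theta\in\fs$. Its poles are bounded by the branch divisor of $\rho$, which has bounded degree. For $u\in\bC(X)$ we have $\operatorname{tr}(u\theta)=\Tr(u\omega)/dz$. So $\omega=0$ implies $\theta\in\fm\cap\fs=0$. There are only finitely many curves between $X$ and $\bP^1$, so $L$ is general with respect to $\varphi$, and $\varphi$ is adapted.
\end{proof}

\section{Relations of rank 2}

The next lemma is a version of the count in \cite{M}; compare also \cite{SV1}.

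\begin{lemma}\label{rank2}
Assume $g>20$ and $\gon(C)\geq5$. If $\ker\mu_L$ contains a nonzero decomposable element for general $L\in Y$, then $c\geq8$.
\end{lemma}

\begin{proof}
If $\{s,t\}=0$, then $s/t$ is a function on $C$. Hence $L=\pi^*M(B)$, where $M$ has a base point free pencil of degree $e\geq5$, $B$ is effective and $\Nm B\in|K_C\otimes M^{-2}|$. Such pencils depend on at most $h^0(M^2)-3$ parameters. Setting $r=h^0(M^2)-1$ for a general member of a family dominating $Y$, we find
$$g-1-c\leq h^0(M^2)+h^1(M^2)-4=g-3-2(e-r).$$
Suppose $c\leq7$. Then $r\geq e-2\geq3$. The map $P\to\Pic(X)/\pi^*\Pic(C)$ is finite, so we also have $\dim Y\leq\deg B$. This gives $2e\leq g+6$.

If $|M^2|$ is birational, Castelnuovo's bound gives $g\leq\max(16,e+7)$, hence $g\leq20$. Otherwise it has degree $n\geq2$ onto a nondegenerate curve of degree $2e/n\geq r$. If $n=2$, this curve has degree at most $r+2<2r$. Its genus is then at most $2$, and $\gon(C)\leq4$. If $n\geq3$, then $n=3$, $e=6$ and the image is a rational normal quartic, so $C$ is trigonal. All cases contradict the assumptions.
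\end{proof}

\section{Relations of rank 4}

Let $\varphi:X\to\Delta$ be adapted to $Y$, of degree $n$. For a bundle $G$ on $\Delta$ set
$$b(G)=\dim H^0(G\otimes\bar G)^+ .$$

\begin{lemma}\label{conormal}
Let $G\subset F$ be a subbundle varying algebraically with the general $L\in Y$. If its isomorphism class depends on $\nu$ parameters, then
$$c\geq n\deg G+h^0(\End G)-b(G)-\nu .$$
\end{lemma}

\begin{proof}
Through a general $L$ there is a subvariety $Y'\subset Y$ of codimension $\nu$ on which $G$ is constant. The inclusion $G\to F$ is a section $s$ of $\varphi^*G^\vee\otimes L$, and it deforms along $Y'$. So $v\cup s=0$ for $v\in T_LY'$. By Serre duality, $T_LY'$ annihilates the image of $H^0(G\otimes\bar F)$ in $H^0(K_X)$. Hence it annihilates the projection of this image to $H^0(K_X)^-$.

Since $\varphi$ is adapted, the kernel of $H^0(G\otimes\bar F)\to H^0(K_X)^-$ consists of invariant tensors. These lie in $(G\otimes\bar F)\cap(F\otimes\bar G)=G\otimes\bar G$. So $c+\nu\geq h^0(G\otimes\bar F)-b(G)$. As $\chi(\bar F)=0$, we have
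$$h^0(G\otimes\bar F)=n\deg G+h^0(G^\vee\otimes F)\geq n\deg G+h^0(\End G).\qedhere$$
\end{proof}

Let $\Gamma=\Delta/\sigma$, let $h$ be its genus and let $d$ be the degree of $C\to\Gamma$. Then $n=2d$ if $\sigma$ is trivial on $\Delta$, and $n=d$ otherwise.

\begin{proposition}\label{rank4}
Assume $g>20$, $\gon(C)\geq5$ and $d\geq2$. If $Y\subset P^+$ is degenerate and $c\leq7$, then $\pi$ is biquadratic over $\Gamma$.
\end{proposition}

\begin{proof}
If $\sigma$ is nontrivial on $\Delta$ and $d=2$, then $\bC(X)$ is the compositum of two quadratic extensions of $\bC(\Gamma)$, and we are done. So we assume $d\geq3$ whenever $\sigma$ is nontrivial on $\Delta$.

Let $L\in Y$ be general, $W=H^0(L)$ and $k=\dim W$. By Lemma \ref{rank2}, $\bP(\ker\mu_L)$ does not meet the Grassmannian. Hence $7\geq c\geq\operatorname{rank}\mu_L\geq2k-3$. Since $k$ is even, we get $k=4$. The map $\mu_L$ has rank $5$, and its kernel is spanned by a symplectic form $\kappa$ on $W^\vee$.

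Let $G'\subset F$ be the subsheaf generated by $W$, and let $G$ be its saturation. Both have exactly four independent sections. Consider the subbundle $N=G'^\vee\subset W^\vee\otimes\cO_\Delta$. Since $\varphi$ is adapted, $\kappa$ is zero in $H^0(F\otimes\bar F)$. This means that $\kappa(N,\bar N)=0$, so $G$ has rank $1$ or $2$.

\emph{Case 1: $G$ is a line bundle.} Let $e$ be its degree. The involution is nontrivial on $\Delta$, for otherwise $\mu_L=0$. Let $\delta$ be the line bundle on $\Gamma$ defining $\Delta$. The eigenspaces of $H^0(G\otimes\bar G)$ are $H^0(\Nm G)$ and $H^0(\Nm G\otimes\delta^{-1})$. The first has dimension at most $e+1$. The second has dimension at most $e$, since $\deg\delta>0$ if $h=0$. It contains the image of $\bigwedge^2W$, so $e\geq5$. Moreover $\nu\leq\dim W^3_e(\Delta)\leq e-3$. Lemma \ref{conormal} gives $c\geq(d-2)e+3\geq8$, a contradiction.

From now on $G$ has rank $2$, so $N^\perp=\bar N$. Set $M=\det G'$ and $e=\deg M$, and let $\tau$ be the length of $G/G'$. Differentiating the condition $N^\perp=\bar N$, we see that the maps $\Delta\to\mathrm{Gr}(2,4)$ satisfying it have tangent space $H^0(G'\otimes\bar G')^+$. Given $G'$, the sheaf $G$ depends on at most $2\tau$ parameters. The group $\mathrm{GSp}_4$, of dimension $11$, acts on the pairs $(N,G)$, and the stabiliser embeds in $\mathrm{Aut}(G)$. So $\nu\leq b(G')+2\tau-11+h^0(\End G)$, and Lemma \ref{conormal} gives
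\begin{equation}\label{count}
c\geq n(e+\tau)+11-b(G)-b(G')-2\tau .
\end{equation}
A general section of $G'$ vanishes nowhere. It yields an exact sequence
\begin{equation}\label{sequence}
0\to\cO_\Delta(B)\to G\to Q\to0,
\end{equation}
where $B$ is effective of some degree $\beta$, and $M\subset Q$ has colength $\tau-\beta$.

\emph{Case 2: $\sigma$ is trivial on $\Delta$.} Here $n=2d\geq4$ and $b(G)=h^0(\mathrm{Sym}^2G)$. From $0\to G(B)\to\mathrm{Sym}^2G\to Q^2\to0$ we get $b(G)\leq4+h^0(M^2)+2\tau$. Likewise $b(G')\leq4+h^0(M^2)$. So \eqref{count} gives
$$c\geq ne+3-2h^0(M^2).$$
The image of $\bigwedge^2W$ shows that $h^0(M)\geq5$, hence $e\geq4$. If $M^2$ is special, Clifford's theorem gives $c\geq2e+1\geq9$. Otherwise $c\geq(n-4)e+2h+1$. This forces $d=2$ and $h\leq3$. As $\gon(C)\geq5$, we have $h=3$, and so $e\geq7$.

Restrict to $G'$ the $K_\Gamma$-valued quadratic form of $F$. It cannot have rank $2$, since this would give $e\leq4$. If it has rank $1$, it factors through a quotient line bundle of degree at most $2$. Two independent elements of $W$ then lie in one line subbundle, and $\ker\mu_L$ has a decomposable element. So $G'$ is isotropic, and the form on the generic fibre of $F$ is hyperbolic of rank $4$. In particular its determinant is a square.

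Write $\bC(X)=\bC(C)(\sqrt u)$. Our form is the trace to $\bC(\Gamma)$ of a multiple of the norm form $\langle1,-u\rangle$. Its determinant is therefore $\Nm_{C/\Gamma}(u)$ modulo squares. So this norm is a square, which means that $\pi$ is biquadratic over $\Gamma$.

\emph{Case 3: $\sigma$ is nontrivial on $\Delta$ and $d\geq4$.} Filtering $G\otimes\bar G$ by means of \eqref{sequence} and taking invariant sections, we find
\begin{equation}\label{filtration}
\begin{split}
b(G)&\leq h^0(\Nm B)+h^0(Q(\sigma B))+h^0(\Nm Q)\\
&\leq1+h^0(M)+h^0(\Nm M)+2\tau .
\end{split}
\end{equation}
The same bound holds for $G'$ with $\tau=0$. So
$$c\geq de+9-2h^0(M)-2h^0(\Nm M).$$
We have $h^0(M)\geq3$, hence $e\geq2$. If $h\geq1$, both $h^0$ are at most $e$, and $c\geq9$. If $h=0$, then $\Delta\to\Gamma$ has a branch point. Since $\pi$ is \'etale, all ramification indices of $C\to\Gamma$ over that point are even. So $d$ is even, and $d\geq6$ by the hypothesis on the gonality. Then $c\geq(d-4)e+5\geq9$. Both cases are impossible.

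\emph{Case 4: $\sigma$ is nontrivial on $\Delta$ and $d=3$.} By the same parity argument $\Delta\to\Gamma$ is \'etale. So $h\geq1$ and $g(\Delta)=2h-1$.

Suppose $h=1$. The bundle $N$ contains no nonzero constant vector $v$. Otherwise it would lie in the hyperplane $v^\perp$, whereas $W$ injects in $H^0(G')$. So $H^0(\bar G'^\vee)=0$. As $G'$ is globally generated, the map $G'\to\bar G'^\vee\otimes K_\Delta$ induced by $F\cong\bar F^\vee\otimes K_\Delta$ vanishes. But a nondegenerate hermitian space of dimension $3$ has no isotropic plane. Hence $h\geq2$.

We claim that $b(G)\leq\deg G+4$. By Riemann--Roch $\deg G\leq4h$. The bundle $G\otimes\bar G$ descends to a bundle $H$ on $\Gamma$ of rank $4$ and degree $2\deg G$, with $h^0(H)=b(G)$. A semistable bundle on $\Gamma$ with slope in $[0,2h]$ satisfies $h^0\leq\frac12\deg+\operatorname{rank}$. This follows from Clifford's theorem \cite[Theorem 2.1]{BGN} for slope at most $2h-2$, and from Riemann--Roch for larger slope. If $G$ is semistable, so is $H$, and the claim follows.

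Otherwise let $G_1\subset G$ be the destabilising line bundle and $G_2$ the quotient. We have $\deg G_2\geq0$. Also $h^0(G_1)\leq3$, so $\deg G_1\leq2h+1$. The bundle $H$ is filtered by $\Nm G_1$, the direct image of $G_1\otimes\bar G_2$, and $\Nm G_2$. All three are semistable. They satisfy the inequality above, except that $\Nm G_1$ may exceed it by $\frac12$. Since $b(G)$ is an integer, the claim is proved.

In the same way $b(G')\leq e+4$, so \eqref{count} gives $c\geq e+3$. Since $h^0(M)\geq3$ and $g(\Delta)\geq3$, we must have $e=4$. But then $h^0(M)$ and $h^0(\Nm M)$ are at most $3$. Now \eqref{filtration} gives $b(G')\leq7$, and \eqref{count} gives $c\geq8$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
There is a constant $g_0$ such that $P^+$ has no degenerate subvariety of codimension at most $7$, provided that $g\geq g_0$, $\gon(C)\geq5$ and $\pi$ is not biquadratic over a curve of genus less than $g_0$. For such coverings, statements (1) and (2) of Theorem \ref{intro1} hold.
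\end{theorem}

\begin{proof}
Otherwise take a counterexample for each value of $g_0$. By Proposition \ref{adapted}, along a subsequence there are adapted maps with $g(\Delta)$ bounded. Then $h$ is bounded, and $d\geq2$ for large $g$. By Proposition \ref{rank4} these coverings are biquadratic over curves of bounded genus, a contradiction.

Statement (1) now follows from Lemma \ref{criterion}. Outside a closed subset of $P^+$ of codimension at least $8$, the map $\mu_L$ is injective and $h^0(L)\leq4$. So (2) follows from the description of $\Sing\Xi$ in Section 2.
\end{proof}

\section{Biquadratic coverings of curves of genus 3}

Let $\Gamma$ be a smooth plane quartic. For $i=1,2$ let $f_i:C_i\to\Gamma$ be a double covering, with involution $\sigma_i$, defined by a line bundle $\delta_i$ of degree $\beta_i\geq4$. Assume that the branch divisors are disjoint. Then $X=C_1\times_\Gamma C_2$ is smooth and connected, and $\sigma=\sigma_1\sigma_2$ acts freely on it. The quotient $C$ is a double covering of $\Gamma$ of genus $g=5+\beta_1+\beta_2$. Every $g\geq13$ occurs.

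\begin{theorem}\label{example}
For these coverings $\gon(C)\geq5$, and $V^3$ contains two distinct irreducible subvarieties of dimension $g-7$.
\end{theorem}

\begin{proof}
A pencil of degree at most $4$ on $C$ cannot factor through $\Gamma$, which is not hyperelliptic. The Castelnuovo--Severi inequality would then give $g\leq9$.

Take $L_i\in\Pic(C_i)$ with $\Nm L_1\otimes\Nm L_2=K_\Gamma\otimes\delta_1\otimes\delta_2$. Then $L=L_1\boxtimes L_2$ belongs to $P$. Setting $F_i=f_{i*}L_i$, we have $H^0(L)=H^0(F_1\otimes F_2)$ and $\det F_1\otimes\det F_2=K_\Gamma$.

Let $L_1=\cO(D)$, with $D$ general effective of degree $\beta_1-4$. Let $L_2$ be general in its fibre of the norm map, which has dimension $\beta_2+2$. Then $\deg F_2=8$. Since $K_{C_2}\otimes L_2^{-1}$ has degree $\beta_2$, it is not effective, so $H^1(F_2)=0$. The section of $F_1$ defined by $D$ vanishes nowhere, and gives
$$0\to F_2\to F_1\otimes F_2\to F_2^\vee\otimes K_\Gamma\to0 .$$
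Hence $h^0(L)=h^0(F_2)=4$.

Let $Z_1\subset V^3$ be the closure of this irreducible family. Along it $L\otimes\sigma_1^*L^{-1}$ moves in dimension $\beta_1-4$. For fixed $D$, the bundle $L\otimes\sigma_2^*L^{-1}$ moves in dimension $\beta_2+2$. So $\dim Z_1=\beta_1+\beta_2-2=g-7$. Exchanging the indices we obtain $Z_2\subset V^3$ of the same dimension. On $Z_2$ the bundle $L\otimes\sigma_1^*L^{-1}$ moves in dimension $\beta_1+2$, so $Z_1\neq Z_2$.
\end{proof}

\end{document}
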